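\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\qq}{\langle\bar{q}q\rangle}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Tr}{{\rm Tr}}
\begin{document}
\begin{center}
{\large\bf Analysis of the isoscalar and isovector $1^{--}$ and $1^{-+}$ molecular states\\ with QCD sum rules beyond vacuum saturation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The QCD sum rules for the $D\bar{D}_1$ and $D^*\bar{D}_0^*$ molecular states were derived for isospin $I=1$, but the $Y(4220)$ and $Y(4390)$ have $I=0$. We calculate the leading difference between the two cases, a dimension-6 term of order $\alpha_s^0$, for arbitrary four-quark condensates. In vacuum saturation this term moves the mass assigned to the $Y(4390)$ from $4.36$ to $4.20\GeV$, because the current couples to the $J/\psi$. We remove this coupling, and construct currents whose isospin splitting can be bounded with lattice matrix elements and positivity, without vacuum saturation. At leading order and up to dimension 6, the $1^{-+}$ sum rules give $M_{I=0}\leq4.31\GeV$ and $M_{I=1}\geq4.57\GeV$, and the $1^{--}$ sum rules give $M_{I=0}\leq4.56\GeV$ and $M_{I=1}\geq4.59\GeV$. Both the $Y(4220)$ and the $Y(4390)$ are allowed.
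\end{abstract}

\section{Introduction}

In 2016, the BESIII collaboration resolved two structures in $e^+e^-\to\pi^+\pi^-h_c$, the $Y(4220)$ and $Y(4390)$ \cite{BES}. They are now listed under the $\psi(4230)$ and $\psi(4360)$, with $I=0$ and $J^{PC}=1^{--}$ \cite{PDG}. The vector states in this mass region are still under study, see Ref.\cite{Dong26}.

In Ref.\cite{Wang}, Wang studies the $D\bar{D}_1$ and $D^*\bar{D}_0^*$ currents with the QCD sum rules, assuming vacuum saturation. The masses are $4.36\pm0.08$ and $4.78\pm0.07\GeV$ for $1^{--}$, and $4.60\pm0.08$ and $4.73\pm0.07\GeV$ for $1^{-+}$, so only the $Y(4390)$ is accommodated. The calculation is done for $I=1$, and the $I=0$ states are taken to be degenerate. Later works add hidden strangeness \cite{WangYangXin} and test vacuum saturation with an overall factor \cite{WangVS}, and Ref.\cite{Albuquerque} includes factorizable radiative corrections. The two isospins are still taken to give the same sum rules in recent studies of hidden-charm states \cite{Wang24}.

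In Ref.\cite{LMS}, Lucha, Melikhov and Sazdjian point out that the factorizable terms of such sum rules are reproduced by two free mesons. The difference between $I=0$ and $I=1$ contains no such term, since it converts a pair of neutral charmed mesons into a charged pair. We know of no calculation of this difference for the vector currents.

In this article, we calculate its leading term and show that the degeneracy fails. For suitable combinations of the currents, the term involves only chirally odd condensates. Lattice data fix four combinations of these condensates. Positivity restricts the remaining two in just the directions needed to bound the masses.

The tools come from earlier work. The two-quark component of a four-quark current was isolated for light scalars in Ref.\cite{Sugiyama}, and mixing with charmonium through $\qq$ is used in Refs.\cite{Mixing}. Chiral relations between four-quark condensates and meson matrix elements are given in Refs.\cite{Chiral}. The positivity argument is of the type used in the QCD inequalities \cite{Inequalities}.

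Section 2 derives the sum rules and the inequalities, section 3 gives the numerical results, and section 4 concludes. The perturbative spectral density is given in the Appendix.

\section{QCD sum rules for the isoscalar and isovector states}

We set $m_u=m_d=0$ and collect the light quarks in a color and Dirac matrix,
\begin{equation}
\Omega=d\,\bar{u}\quad(I=1)\,,\qquad \Omega=\frac{u\,\bar{u}+d\,\bar{d}}{\sqrt{2}}\quad(I=0)\,.
\end{equation}
The $D\bar{D}_1$ currents $J^{1,2}_\mu$ and $D^*\bar{D}_0^*$ currents $J^{3,4}_\mu$ of Ref.\cite{Wang} are then
\begin{equation}
J^{1,2}_\mu=\frac{i}{\sqrt2}\,\bar{c}\left[\gamma_\mu\gamma_5\Omega\gamma_5+r\,\gamma_5\Omega\gamma_5\gamma_\mu\right]c\,,\qquad
J^{3,4}_\mu=\frac{1}{\sqrt2}\,\bar{c}\left[\gamma_\mu\Omega+r\,\Omega\gamma_\mu\right]c\,,
\end{equation}
where $r=1$ for $J^{1,3}_\mu$ ($1^{--}$) and $r=-1$ for $J^{2,4}_\mu$ ($1^{-+}$). We also use the chirally odd and even combinations
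\begin{equation}
O_\mu=\frac{J^{3,4}_\mu-iJ_\mu^{1,2}}{\sqrt2}\,,\qquad E_\mu=\frac{J^{3,4}_\mu+iJ_\mu^{1,2}}{\sqrt2}\,.
\end{equation}
For one flavor, the Fierz expansion is
\begin{equation}
q\,\bar{q}=-\frac14\left(S-i\gamma_5P+\gamma^\alpha V_\alpha-\gamma^\alpha\gamma_5A_\alpha+\frac12\sigma^{\alpha\beta}T_{\alpha\beta}\right),
\end{equation}
where $S,P,V,A,T$ are the color matrices $\bar{q}_j\Gamma q_i$ with $\Gamma=1,\,i\gamma_5,\,\gamma_\alpha,\,\gamma_\alpha\gamma_5,\,\sigma_{\alpha\beta}$. It gives
\begin{align}
O^{--}_\mu&=-\tfrac12\,\bar{c}\,[\gamma_\mu S+\gamma^\beta\gamma_5\widetilde{T}_{\mu\beta}]\,c\,,&
E^{--}_\mu&=-\tfrac12\,\bar{c}\,[V_\mu+i\sigma_{\mu\alpha}\gamma_5A^\alpha]\,c\,,\nonumber\\
O^{-+}_\mu&=-\tfrac{i}{2}\,\bar{c}\,[\gamma^\beta T_{\mu\beta}-\gamma_\mu\gamma_5P]\,c\,,&
E^{-+}_\mu&=\tfrac{i}{2}\,\bar{c}\,[\sigma_{\mu\alpha}V^\alpha-i\gamma_5A_\mu]\,c\,.\label{fierz}
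\end{align}
Here $\widetilde{T}$ is the dual of $T$, whose sign convention drops out below.

For each current, let $\rho(s)$ be the spin-1 spectral density of
\begin{equation}
\Pi_{\mu\nu}(p)=i\int d^4x\,e^{ip\cdot x}\langle0|T\{J_\mu(x)J_\nu^\dagger(0)\}|0\rangle\,.
\end{equation}
Write $J(q)$ for the current with $\Omega=q\,\bar{q}$. The $I=0$ and $I=1$ correlation functions are $\langle J(u)J(u)^\dagger\rangle\pm\langle J(u)J(d)^\dagger\rangle$. Hence $\Delta\rho=\rho^{I=0}-\rho^{I=1}$ is twice the spectral density of $\langle J(u)J(d)^\dagger\rangle$.

\medskip
We first calculate $\Delta\rho$ at order $\alpha_s^0$. No light quark can propagate from $x$ to $0$, so all four light fields go into a condensate. The condensates that enter $\Delta\rho$ and $\rho^{I=1}$ are, respectively,
\begin{equation}
d_\Gamma=\langle\bar{u}_j\Gamma u_i\,\bar{d}_i\Gamma d_j\rangle\,,\qquad
e_\Gamma=\langle\bar{u}_j\Gamma d_i\,\bar{d}_i\Gamma u_j\rangle\,,
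\end{equation}
with the Lorentz indices contracted. Their coefficients are free charm loops. Put $v=\sqrt{1-4m_c^2/s}$ and
\begin{equation}
\rho_V=\frac{(s+2m_c^2)\,v}{4\pi^2}\,,\qquad\rho_A=\frac{(s-4m_c^2)\,v}{4\pi^2}\,.
\end{equation}
In the rest frame, one component of $\bar{c}\,\Gamma c$ has the spectral density
\begin{equation}
\begin{array}{cccccccc}
\gamma_k&\gamma_0&\gamma_k\gamma_5&\gamma_0\gamma_5&1&i\gamma_5&\sigma_{0k}&\sigma_{kl}\\[1mm]
\rho_V&0&\rho_A&\rho_V-\rho_A&\frac32\rho_A&\rho_V+\frac12\rho_A&\rho_V-\frac12\rho_A&\frac12\rho_A\,.
\end{array}
\end{equation}
Lorentz invariance and parity leave only the diagonal light-quark products, with
\begin{equation}
\langle\tr\,T^u_{\mu\beta}T^d_{\nu\gamma}\rangle=\frac{d_T}{12}(g_{\mu\nu}g_{\beta\gamma}-g_{\mu\gamma}g_{\beta\nu})\,,\qquad
\langle\tr\,V^u_\alpha V^d_\beta\rangle=\frac{d_V}{4}g_{\alpha\beta}\,,
\end{equation}
and likewise for $A_\alpha$.

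Now take $\mu=\nu=3$ in Eq.(\ref{fierz}). For example, $\widetilde{T}_{30}$ contributes $\frac{d_T}{12}(\rho_V-\rho_A)$, while $\widetilde{T}_{31}$ and $\widetilde{T}_{32}$ each contribute $-\frac{d_T}{12}\rho_A$. The four square brackets give
\begin{align}
\Phi_O^{--}(d)&=d_S\rho_V+\frac{d_T}{12}(\rho_V-3\rho_A)\,,\qquad
\Phi_O^{-+}(d)=\frac{d_T}{6}\rho_V+d_P\rho_A\,,\nonumber\\
\Phi_E^{--}(d)&=-\frac{3d_V}{8}\rho_A-\frac{d_A}{8}(4\rho_V-3\rho_A)\,,\nonumber\\
\Phi_E^{-+}(d)&=\frac{d_V}{8}(2\rho_V-3\rho_A)-\frac{d_A}{8}(2\rho_V+\rho_A)\,.
\end{align}
Including the factor $\frac14$ from the currents and $\frac13$ from color, we obtain
\begin{equation}
\Delta\rho_O=\frac{\Phi_O(d)}{6}\,,\qquad \Delta\rho_J=\frac{\Phi_O(d)+\Phi_E(d)}{12}\,.\label{split}
\end{equation}
The dimension-6 terms of $\rho^{I=1}$ are one half of these expressions, with $d_\Gamma\to e_\Gamma$.

As a check, vacuum saturation gives $(e_S,e_P,e_V,e_A,e_T)=(-\frac14,\frac14,-1,1,-3)\qq^2$. The isovector term is then $\qq^2\,v\,[r(s-4m_c^2)-12m_c^2]/(192\pi^2)$, which agrees with Ref.\cite{Wang} for both values of $r$.

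Vacuum saturation also gives $d_S=\qq^2/3$, with the other $d_\Gamma$ zero. Therefore
\begin{equation}
\Delta\rho_{J^1}=\Delta\rho_{J^3}=\frac{\qq^2}{36}\,\rho_V\,,\label{vs}
\end{equation}
a term of the same order as those kept in Ref.\cite{Wang}. It arises because $\langle\Omega\rangle=-\sqrt2\qq/12$ for $I=0$. The current $J^3_\mu$ thus contains $-\frac16\qq\,\bar{c}\gamma_\mu c$, and so does $-iJ^1_\mu$. The lowest pole of these correlation functions is the $J/\psi$. To study the $Y$ states we subtract this component,
\begin{equation}
O_\mu^{--}\;\to\;O_\mu^{--}+\frac{\sqrt2}{6}\qq\,\bar{c}\gamma_\mu c\qquad(I=0)\,.\label{sub}
\end{equation}
At dimension 6 this lowers the spectral density by $\qq^2\rho_V/18$. The remaining coupling to charmonium comes from the mixed condensate and from radiative corrections, and we neglect it.

\medskip
Next we go beyond vacuum saturation. The condensates $d_V$ and $d_A$ have chiral singlet parts, which mix with the unit operator and are not known. The currents $O_\mu$ avoid them to all orders in $\alpha_s$, for the following reason.

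The current $O_\mu(u)$ flips the chirality of the $u$ quark, and $O_\mu(d)$ flips that of the $d$ quark. Perturbative Wilson coefficients conserve the two chiralities separately. Every operator in the expansion of $O_\mu(u)O_\nu(d)^\dagger$ must therefore contain $\bar{u}_Lu_R$ or $\bar{u}_Ru_L$, together with a similar pair of $d$ fields. Such operators begin at dimension 6, and one extra derivative cannot form a Lorentz scalar. So \emph{$\Delta\rho_O$ has no term below dimension 6 at any order in $\alpha_s$, and its next term has dimension 8}. From now on we use the currents $O_\mu$.

In Euclidean space, the light quark propagator in a given gauge field is
\begin{equation}
(m-\gamma\cdot D)\,[m^2-(\gamma\cdot D)^2]^{-1}\,,
\end{equation}
where $m\to0^+$ at the end. Since $\gamma\cdot D$ is anti-Hermitian, the part commuting with $\gamma_5$, namely $m[m^2-(\gamma\cdot D)^2]^{-1}$, is a positive operator. To take it at coincident points we smear the quarks with the gradient flow \cite{Luscher}. This multiplies the propagator by a spin-independent kernel on the left and its adjoint on the right, which preserves positivity.

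We write the two chiral blocks at coincident points as $-\frac12\qq R$ and $-\frac12\qq L$. Then $R$ and $L$ are positive semidefinite $6\times6$ matrices in color and spin, with $\langle\Tr R\rangle=\langle\Tr L\rangle=1$. The average is taken with the positive measure of QCD, and parity exchanges $R$ and $L$.

Expand $R=\frac12(R_0+\sigma_kR_k)$, where $R_0$ and $R_k$ are Hermitian color matrices, and similarly $L$. With $\tr$ the color trace and $k$ summed, define
\begin{equation}
a=\langle(\tr R_0)^2\rangle,\quad b=\langle(\tr R_k)^2\rangle,\quad
\alpha=\langle\tr R_0^2\rangle,\quad\theta=\langle\tr R_k^2\rangle,\quad\beta=\langle\tr R_0L_0\rangle\,.
\end{equation}
The product $\sigma_{\mu\nu}\otimes\sigma^{\mu\nu}$ equals $4\sigma_k\otimes\sigma_k$ on equal chiralities and vanishes on opposite ones. In units of $\qq^2$, Wick's theorem gives
\begin{align}
d_S&=\frac{\alpha+\beta}{2}\,,& d_P&=-\frac{\alpha-\beta}{2}\,,& d_T&=2\theta\,,\nonumber\\
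e_S&=-\frac{a+b}{4}+w\,,& e_P&=\frac{a+b}{4}+w\,,& e_T&=-(3a-b)\,.\label{de}
\end{align}
Here $w\qq^2=-\langle\bar{u}_L\gamma_\alpha u_L\,\bar{d}_R\gamma^\alpha d_R\rangle$ is a product of color-singlet currents, suppressed by the OZI rule. It cancels from $\Delta\rho_O$, and we set it to zero, as is implicit in Ref.\cite{Wang}.

Four further condensates connect these quantities to lattice data. In units of $\qq^2/4$, they are
\begin{align}
g_2&=\langle\bar{u}_L^iu_R^i\,\bar{u}_L^ju_R^j\rangle=a-\frac{\alpha+\theta}{2}\,,&
g_3&=\langle\bar{u}_L^iu_R^j\,\bar{u}_L^ju_R^i\rangle=\alpha-\frac{a+b}{2}\,,\nonumber\\
g_4&=\langle\bar{u}_L^iu_R^i\,\bar{d}_R^jd_L^j\rangle=\langle\Tr R\,\Tr L\rangle\,,&
g_5&=\langle\bar{u}_L^iu_R^j\,\bar{d}_R^jd_L^i\rangle=\beta\,.\label{g}
\end{align}
Each operator belongs to a $(3,3)$ multiplet of $SU(2)_L\times SU(2)_R$. This multiplet has a single realization without derivatives in terms of the pion field $U$ \cite{Chiral}. Each operator is therefore represented by $g_n$ times the product of the two bilinears $\frac12\qq U$ or $\frac12\qq U^\dagger$, with the same $g_n$ throughout its multiplet.

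The same multiplets contain the $\pi^-\to\pi^+$ operators of Ref.\cite{Boyle},
\begin{equation}
\mathcal{O}_2=(\bar{u}_Rd_L)^2+(\bar{u}_Ld_R)^2\,,\qquad
\mathcal{O}_1=(\bar{u}_L\gamma_\mu d_L)(\bar{u}_R\gamma^\mu d_R)\,,
\end{equation}
and their color-crossed versions $\mathcal{O}_2'$ and $\mathcal{O}_1'$. A Fierz transformation gives $\mathcal{O}_1'=-2(\bar{u}_Ld_R)(\bar{u}_Rd_L)$, and $\mathcal{O}_1$ is the color-crossed form of this. Expanding $U=\exp(i\vec\tau\cdot\vec\pi/F)$ to first order in each bilinear, we find
\begin{equation}
\langle\pi^+|\,\mathcal{O}_2,\ \mathcal{O}_2',\ \mathcal{O}_1',\ \mathcal{O}_1\,|\pi^-\rangle=-N\,(g_2,\ g_3,\ g_4,\ g_5)\,,\qquad N=\frac{2\qq^2}{F^2}\,.\label{pion}
\end{equation}
With the $g_n$ known, Eq.(\ref{g}) leaves only $a$ and $b$ undetermined,
\begin{equation}
\alpha=\frac{a+b}{2}+g_3\,,\qquad\theta=\frac{3a-b}{2}-2g_2-g_3\,,\qquad\beta=g_5\,.\label{solve}
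\end{equation}

These two unknowns obey three inequalities,
\begin{equation}
b\geq0\,,\qquad a\geq2-g_4\,,\qquad a-b\geq g_2+g_3\,.\label{ineq}
\end{equation}
The first holds because $\tr R_k$ is real. The second says that the variance of $\Tr R+\Tr L$, which equals $2a+2g_4-4$, is not negative. For the third, let $P_c$ and $P_s$ exchange the color and the spin indices of $R\otimes R$. Then $(1-P_c)(1-P_s)/4$ is an orthogonal projector and $R\otimes R\geq0$, so
\begin{align}
0&\leq\langle\Tr[(1-P_c)(1-P_s)\,R\otimes R]\rangle\nonumber\\
&=a-\alpha-\frac{a+b}{2}+\frac{\alpha+\theta}{2}=a-b-g_2-g_3\,.
\end{align}
The inequalities are exact for the flowed operators. These operators cannot mix perturbatively with operators of lower dimension, by the chirality argument above. At small flow time they equal the $\overline{MS}$ operators up to $\mathcal{O}(\alpha_s)$ corrections, which we also neglect in the Wilson coefficients.

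Inserting Eqs.(\ref{de}) and (\ref{solve}) into Eq.(\ref{split}), and making the subtraction (\ref{sub}), we obtain the spectral densities
\begin{equation}
\rho^{I=1}=\rho_0-\qq^2\frac{X}{48}\,,\qquad
\rho^{I=0}=\rho_0+\qq^2\left(\frac{X}{48}-\frac{Z}{36}\right).\label{rho}
\end{equation}
Here $\rho_0$ is the perturbative term. With $\omega_1=2\rho_V-3\rho_A$ and $\omega_2=2\rho_V+3\rho_A$,
\begin{align}
X^{--}&=a\,\omega_1+\frac{b}{3}\,\omega_2\,,&
Z^{--}&=(2+2g_2-2g_3-3g_5)\rho_V-3(2g_2+g_3)\rho_A\,,\nonumber\\
X^{-+}&=\frac{2a}{3}\,\omega_1+\frac{a-b}{3}\,\omega_2\,,&
Z^{-+}&=2(2g_2+g_3)\rho_V+3(g_3-g_5)\rho_A\,.\label{XZ}
\end{align}
Vacuum saturation corresponds to $a=1$, $b=0$ and $(g_2,g_3,g_4,g_5)=(\frac56,-\frac16,1,\frac13)$. Then $Z=\frac32X$ and the two isospins coincide, as they must after the subtraction.

The condensates of dimensions 3, 5 and 7 in Ref.\cite{Wang} are chirally odd and drop out for $O_\mu$. We omit the gluon condensate, the $g_s^2\qq^2$ terms and dimensions 8 and 10, which amount to a few percent there.

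With one pole and a continuum above $s_0$ on the hadron side \cite{SVZ}, the QCD sum rules are
\begin{equation}
\lambda^2e^{-M^2/T^2}=F_0[\rho]\,,\qquad M^2=\frac{F_1[\rho]}{F_0[\rho]}\,,\qquad
F_n[\rho]=\int_{4m_c^2}^{s_0}ds\,s^n\rho(s)\,e^{-s/T^2}\,.
\end{equation}

Eq.(\ref{ineq}) bounds all four coefficients in $X^{--}$ and $X^{-+}$ from below. They take their lowest values at the points
\begin{equation}
1^{--}:\ a=2-g_4\,,\ b=0\,;\qquad 1^{-+}:\ a=2-g_4\,,\ b=a-g_2-g_3\,.\label{corner}
\end{equation}
Let $M_*$ be the mass at the relevant point, and suppose that
\begin{equation}
F_0[\omega_k]>0\,,\qquad F_1[\omega_k]<M_*^2\,F_0[\omega_k]\,,\qquad k=1,2\,.\label{cond}
\end{equation}
Any other allowed $(a,b)$ adds a non-negative combination of $\omega_1$ and $\omega_2$ to $\rho^{I=0}$, and subtracts it from $\rho^{I=1}$. The quantity $F_1-M_*^2F_0$ vanishes at the point (\ref{corner}), so elsewhere it is negative for $I=0$ and positive for $I=1$. Whenever $F_0[\rho]>0$, as any sum rule requires, we conclude that
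\begin{equation}
M_{I=0}\leq M_{*,I=0}\,,\qquad M_{I=1}\geq M_{*,I=1}\,.\label{bound}
\end{equation}

\section{Numerical results and discussions}

At the physical pion mass, in the continuum limit and in the $\overline{MS}$ scheme at $3\GeV$, Table V of Ref.\cite{Boyle} gives
\begin{align}
\langle\mathcal{O}_2\rangle&=-5.143(89)\,,&\langle\mathcal{O}_2'\rangle&=1.596(31)\,,\nonumber\\
\langle\mathcal{O}_1'\rangle&=-10.960(95)\,,&\langle\mathcal{O}_1\rangle&=-2.680(22)\,,
\end{align}
in units of $10^{-2}\GeV^4$. We evaluate $N$ at the physical pion mass as well,
\begin{equation}
N=\frac{2F_\pi^2m_\pi^4}{(m_u+m_d)^2}=0.157\GeV^4\,,
\end{equation}
with $F_\pi=92.2\,{\rm MeV}$, $m_\pi=135\,{\rm MeV}$ and $m_u+m_d=6.0\,{\rm MeV}$ at $3\GeV$ \cite{Blum}. Eq.(\ref{pion}) then gives
\begin{equation}
g_2=0.33\,,\qquad g_3=-0.10\,,\qquad g_4=0.70\,,\qquad g_5=0.17\,.
\end{equation}
We allow a common uncertainty of $20\%$ for chiral corrections, matching and the change of scale. This is an estimate, well above the lattice errors.

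Eqs.(\ref{solve}) and (\ref{ineq}) imply $\theta\geq2-g_4-(3g_2+g_3)/2$, that is,
\begin{equation}
d_T\geq1.7\,\qq^2\,.
\end{equation}
The bound is $1.25\,\qq^2$ if the $g_n$ are raised by $20\%$, whereas vacuum saturation gives $d_T=0$. This condensate drives the splitting in the $1^{-+}$ channel.

For the other inputs we keep the choices of Ref.\cite{Wang}, $m_c(m_c)=1.275\GeV$ and $\qq=-(0.24\GeV)^3$ at $1\GeV$, evolved to the energy scale $\mu$. We use the two parameter sets chosen there for the $D\bar{D}_1$ currents,
\begin{equation}
\begin{array}{cccccc}
&\mu\,({\rm GeV})&m_c\,({\rm GeV})&\qq\,({\rm GeV}^3)&T^2\,({\rm GeV}^2)&s_0\,({\rm GeV}^2)\\
{\rm I}&2.3&1.10&-0.0172&3.4&24.0\\
{\rm II}&2.7&1.06&-0.0177&3.7&26.0
\end{array}
\end{equation}
Table 1 lists the moments, evaluated by hand from the formulas in the Appendix. The values of $F_0[\rho_0]$ agree within about $2\%$ with those implied by Table 1 and the quoted perturbative fractions of Ref.\cite{Wang}.

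\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline\hline
Set&&$\rho_{01}$&$\rho_{02}$&$\qq^2\rho_V$&$\qq^2\rho_A$\\ \hline
I&$F_0$&5.26&0.177&38.55&14.34\\
&$F_1$&98.0&3.30&392.2&170.9\\ \hline
II&$F_0$&11.91&0.397&56.5&23.04\\
&$F_1$&235.1&7.79&586.8&281.1\\ \hline\hline
\end{tabular}
\end{center}
\caption{The Borel moments, where $\rho_0=\rho_{01}+r\rho_{02}$. The units are $10^{-6}\GeV^{10}$ for $F_0$ and $10^{-6}\GeV^{12}$ for $F_1$.}
\end{table}

Consider first the current $J^1_\mu$ in vacuum saturation. The values $M=4.36\GeV$ and $\lambda=3.97\times10^{-2}\GeV^5$ of Ref.\cite{Wang} correspond to $F_0=5.88$ in set I. Adding Eq.(\ref{vs}) gives
\begin{equation}
M^2_{I=0}=\frac{5.88\times4.36^2+392.2/36}{5.88+38.55/36}\GeV^2=(4.20\GeV)^2\,.
\end{equation}
The shift is twice the quoted error. It does not support assigning the $Y(4220)$, however. With the decay constants $f_{J/\psi}=0.41\GeV$ and $f_{\psi(2S)}=0.29\GeV$, the two narrow charmonia contribute $\sum f^2m^2e^{-m^2/T^2}=0.117\GeV^4$, while $F_0[\rho_V]=0.130\GeV^4$. They account for $90\%$ of the added term, which confirms the need for the subtraction (\ref{sub}).

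We now turn to the currents $O_\mu$. From Table 1, the ratios $F_1/F_0$ for $\omega_1$ and $\omega_2$ are $8.0$ and $10.8\GeV^2$ in set I, and $7.5$ and $11.1\GeV^2$ in set II. The moments $F_0$ are positive. Eq.(\ref{cond}) is thus satisfied by a wide margin, and Eq.(\ref{bound}) gives Table 2.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline\hline
$J^{PC}$&$I$&Set&$F_0$&$F_1$&$M\,({\rm GeV})$&$\lambda\,(10^{-2}\GeV^5)$\\ \hline
$1^{-+}$&0&I$^*$&5.01&93.3&$\leq4.31$&3.5\\
&0&II&11.36&224.6&$\leq4.45$&4.9\\
&1&I&4.28&87.7&$\geq4.53$&4.2\\
&1&II$^*$&10.43&218.2&$\geq4.57$&5.4\\ \hline
$1^{--}$&0&I&4.51&91.0&$\leq4.49$&4.1\\
&0&II$^*$&10.89&226.7&$\leq4.56$&5.5\\
&1&I&4.51&93.9&$\geq4.56$&4.5\\
&1&II$^*$&11.12&234.0&$\geq4.59$&5.7\\ \hline\hline
\end{tabular}
\end{center}
\caption{The bounds on the masses at fixed $\mu$, $T^2$ and $s_0$. The moments and pole residues refer to the points (\ref{corner}). The stars mark the parameter sets selected by the criteria of Ref.\cite{Wang}.}
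\end{table}

In the starred rows, the energy scale formula $\mu^2=M^2-(3.7\GeV)^2$ holds to within $0.1\GeV$ in $\mu$, and $\sqrt{s_0}-M$ lies between $0.4$ and $0.6\GeV$. The pole contributions are about $55\%$, and the dimension-6 terms are below $15\%$. The bound $4.31\GeV$ moves by $0.03\GeV$ when $T^2$ changes by $0.2\GeV^2$, by $0.06\GeV$ when $\sqrt{s_0}$ changes by $0.1\GeV$, and by $0.05\GeV$ when the $g_n$ change by $20\%$.

In the $1^{-+}$ channel, degeneracy is excluded for all allowed $a$ and $b$. At equal parameters, the isoscalar lies below the isovector by at least $0.21\GeV$ in set I and $0.12\GeV$ in set II. These gaps are still $0.15$ and $0.09\GeV$ if the $g_n$ are raised by $20\%$. The isovector bound is consistent with the values $4.60$ and $4.73\GeV$ of Ref.\cite{Wang}, but the isoscalar is much lighter.

The isovector calculation of Ref.\cite{Wang} assumes $\langle\bar{u}u\,\bar{d}d\rangle=\qq^2$ and $\langle\bar{u}\sigma_{\mu\nu}u\,\bar{d}\sigma^{\mu\nu}d\rangle=0$, which means $a=2-g_4$ and $b=0$. If we adopt these two assumptions, nothing in Eq.(\ref{rho}) remains unknown, and
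\begin{equation}
M_{I=0}(1^{-+})=4.18\GeV\ \ ({\rm set\ I})\,,\qquad 4.34\GeV\ \ ({\rm set\ II})\,.
\end{equation}
For comparison, a molecular model gives about $4.24\GeV$ \cite{DongLinZou}, and lattice QCD gives $4.22\GeV$ for the lightest $1^{-+}$ state with hidden charm \cite{Liu}. Neither number enters our analysis.

In the $1^{--}$ channel, the isoscalar mass is bounded only from above. In set I with $b=0$, it equals $4.39\GeV$ for $a=1.8$ and $4.22\GeV$ for $a=2.8$. These values correspond to
\begin{equation}
\frac{\langle\bar{u}u\,\bar{d}d\rangle}{\qq^2}=\frac{a+g_4}{2}=1.25\quad{\rm and}\quad1.75\,,
\end{equation}
and both satisfy Eq.(\ref{ineq}). The $Y(4220)$ therefore cannot be ruled out by these sum rules. A lattice calculation of the two color-singlet condensates $a$ and $b$ would turn every bound in Table 2 into a value.

The mass bounds concern the sum rules at leading order and up to dimension 6, with the usual duality assumption. We have not calculated the non-factorized dimension-8 term, which may reduce the splitting. The factorizable part common to both isospins remains subject to the objection of Ref.\cite{LMS}. The results thus do not prove that a bound state exists, and they do not distinguish a molecule from a hybrid.

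\section{Conclusion}

We have calculated the leading isospin splitting of the $D\bar{D}_1$ and $D^*\bar{D}_0^*$ sum rules, and shown that the isovector results cannot be carried over to the isoscalar states. The isoscalar $1^{--}$ currents contain a charmonium component that must be subtracted. For the chirally odd currents, lattice matrix elements and positivity replace vacuum saturation in the splitting and give one-sided bounds on all four masses. The isoscalar $1^{-+}$ mass is at most $4.31\GeV$, with a parameter uncertainty of about $0.09\GeV$, compared with the earlier $4.60\pm0.08\GeV$. In the $1^{--}$ channel, both the $Y(4220)$ and the $Y(4390)$ remain possible.

\section*{Appendix}

At order $\alpha_s^0$, the perturbative correlation function of $J^{1,2}_\mu$ with $J^{3,4}_\mu$ vanishes. It is a product of traces that each contain one $\gamma_5$ and depend on a single vector $x$. The currents $O_\mu$ therefore have the perturbative density $\rho_0=\rho_{01}+r\rho_{02}$ of Ref.\cite{Wang}. We write the Feynman parameters there as $y=u\xi$ and $z=u(1-\xi)$, and put $\eta=m_c^2/[s\xi(1-\xi)]$. Then
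\begin{equation}
\rho_{01}=\frac{s^4}{4096\pi^6}\int d\xi\,\xi(1-\xi)\,P_1(\eta)\,,\qquad
\rho_{02}=\frac{m_c^2s^3}{2048\pi^6}\int d\xi\,P_2(\eta)\,,
\end{equation}
where $|1-2\xi|\leq v$ and
\begin{align}
P_1&=\int_\eta^1\frac{du}{u}(1-u)^3(u-\eta)^2(35u^2-26u\eta+3\eta^2)\nonumber\\
&=\frac14-\frac85\eta+\frac92\eta^2-8\eta^3+\left(\frac{19}{4}-3\ln\eta\right)\eta^4+\frac{\eta^6}{10}\,,\nonumber\\
P_2&=\int_\eta^1\frac{du}{u^2}(1-u)^3(u-\eta)^3\nonumber\\
&=\frac1{20}-\frac34\eta-4\eta^2+4\eta^3+\frac34\eta^4-\frac{\eta^5}{20}-3\eta^2(1+\eta)\ln\eta\,.
\end{align}
For Table 1 we used the trapezoidal rule in $\xi$ and Simpson's rule in $s$, with a step of $2\GeV^2$.

The moments of $\rho_V$ and $\rho_A$ follow from $I_n=\int_{4m_c^2}^\infty ds\,s^nv\,e^{-s/T^2}$, after removing the small part above $s_0$. The substitution $s=2m_c^2(1+\cosh\phi)$ gives
\begin{equation}
I_0=2m_c^2e^{-\zeta}(K_1-K_0)\,,\quad
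I_1=\frac{4m_c^4e^{-\zeta}}{\zeta}K_1\,,\quad
I_2=\frac{8m_c^6e^{-\zeta}}{\zeta}(K_1+K_2)\,,
\end{equation}
where the $K_n$ are modified Bessel functions of $\zeta=2m_c^2/T^2$.

\end{document}
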